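\documentclass[12pt]{amsart}

\usepackage{amssymb, amscd}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Griff}{\mathrm{Griff}_1(X)}
\newcommand{\T}{\mathcal{T}_1(X)}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HdZ}{\mathcal{H}^{d}(\mathbb{Z})}
\newcommand{\HdQZ}{\mathcal{H}^{d}(\mathbb{Q}/\mathbb{Z})}
\newcommand{\tor}{{}_{tor}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Torsion 1-cycles and integration over relative chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
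We give a short proof of Ma's exact sequence for the torsion Abel-Jacobi kernel
in the Griffiths group of $1$-cycles on a smooth complex projective variety $X$ of dimension $d$.
The Abel-Jacobi integral, taken before reduction modulo periods,
defines a homomorphism from $H^{d-3}(X,\HdZ)$ to a real vector space.
The theorem follows because a vector space has no torsion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns a theorem of Ma \cite{Ma1} on torsion in the Griffiths group of $1$-cycles.
Our purpose is to show that it can be read off from the definition of the Abel-Jacobi map as an integral.

Throughout, $X$ is a connected smooth projective variety over $\C$ and $d=\dim X$.
We write $A_1(X)\subset \CH_1(X)_{hom}$ for the groups of algebraically and of homologically trivial classes in $\CH_1(X)$,
and $\Griff$ for their quotient.
Let $\lambda:\CH_1(X)_{hom}\to J^{2d-3}(X)$ be the Abel-Jacobi map.
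The torsion elements of $\Ker(\lambda)$ project onto a subgroup
\[
\T\subset\Griff .
\]
The theorem compares $\T$ with two groups of topological origin.
One is the cohomology of $\HH^d(A)$, the Zariski sheafification of $U\mapsto H^d(U,A)$, where $A$ is an abelian group.
The other is
\[
\Lambda(X)=H^{2d-3}(X,\Z)/N^{d-2}H^{2d-3}(X,\Z),
\]
where $N^{d-2}$ consists of the classes that vanish outside a closed algebraic subset of dimension $\leq2$.

\begin{theorem}[Ma \cite{Ma1}]\label{main}
There is an exact sequence
\[
0\to\tor\Lambda(X)\to
\frac{H^{d-4}(X,\HdQZ)}{H^{d-4}(X,\HdZ)\otimes\QZ}
\to\T\to0 .
\]
If $\CH_0(X)$ is supported in dimension $\leq3$, the denominator vanishes.
If it is supported in dimension $\leq2$, as for rationally connected $X$,
then in addition $\Lambda(X)$ is finite and $\T=\Griff$, so that the sequence reads
\[
0\to\Lambda(X)\to H^{d-4}(X,\HdQZ)\to\Griff\to0 .
\]
\end{theorem}

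The middle term is the torsion part of $G=H^{d-3}(X,\HdZ)$, and $G$ is an extension of $\Griff$ by $\Lambda(X)$.
Both facts are known, and we reprove them below.
The real question is which torsion classes of $\Griff$ lift to torsion elements of $G$.
To answer it we represent the elements of $G$ by $3$-chains with algebraic boundary (\S\ref{sec:prelim}).
Integration over these chains gives a homomorphism
\[
G\to\Lambda(X)\otimes\R
\]
which extends the natural map on $\Lambda(X)$ and lifts the Abel-Jacobi map of $\Griff$.
Its existence comes down to the theory of the Picard variety of a surface (\S\ref{sec:Griff}).
Once it is available, the question is settled in a few lines (\S\ref{sec:T}).

Theorem \ref{main} belongs to a line of results due to Bloch-Ogus \cite{B-O},
Colliot-Th\'el\`ene--Voisin \cite{CT-V} and Voisin \cite{Vo2}, continued in higher degree in \cite{Ma2}.
Ma's proof starts from the Bloch-Kato conjecture
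and compares the coniveau spectral sequences with coefficients $\Z$ and $\Z/n$.
It needs three compatibilities:
of the Bockstein map with the edge map (adapted from \cite{CT-S-S}),
of the Bockstein map with the differential $d_2$,
and of the resulting connecting map with the Abel-Jacobi map (\cite{Vo2} Proposition 4.4).
Schreieder \cite{Sc} later described the torsion Abel-Jacobi kernel in every codimension,
also for singular schemes and over other fields.
He constructs a topological substitute for the Abel-Jacobi map on torsion classes,
computes its kernel by means of a filtration on refined unramified cohomology,
and compares the substitute with the maps of Bloch and Griffiths.
The present proof needs no substitute for the Abel-Jacobi map, and so none of these comparisons.

From \cite{Sc} we borrow the idea of working with exact sequences of pairs in place of the spectral sequence.
As in \cite{Sc}, and earlier in Kahn's work \cite{Ka} on degree $3$,
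the Merkurjev-Suslin theorem replaces the Bloch-Kato conjecture.
The integral itself is Griffiths' \cite{Gri}.
Its description through homology relative to a variable support is also familiar (\cite{Ja}, \cite{Su}).
What we add is the observation that the unreduced integral descends to $G$ and detects its torsion.
Apart from classical topology, Hodge theory and resolution of surfaces,
we quote only the three statements in Theorem \ref{thm:input}, all of which also underlie Ma's proof.
No result of \cite{Ma1}, \cite{Sc} or \cite{Vo2} is assumed.

\vspace{3mm}

\textbf{Notation.}
The torsion subgroup of an abelian group $A$ is $\tor A$.
Homology is singular homology in the classical topology, with coefficients $\Z$ unless indicated.
The quotient in Theorem \ref{main} is the cokernel of the natural map.
(This map is injective by \cite{CT-V}, but that will play no role.)
For $d\leq2$ every term in the theorem is zero, so we assume $d\geq3$.

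\section{Preliminaries}\label{sec:prelim}

We treat the algebraic subsets of $X$ like the skeleta of a CW complex.
For $l\leq k$ put
\[
H_i(X_k,X_l;A)=\varinjlim H_i(Y,D;A),
\]
where $D\subset Y$ run over the closed algebraic subsets of $X$ with $\dim Y\leq k$ and $\dim D\leq l$.
The groups $H_i(X_k)$ and $H_i(X,X_l)$ are defined in the same way.
Direct limits are exact, so we have the usual long exact sequences of pairs and triples.

The pairs for which $Y-D$ is smooth of pure dimension $k$ are cofinal when $l=k-1$.
Poincar\'e-Lefschetz duality therefore gives
\begin{equation}\label{eqn:duality}
H_i(X_k,X_{k-1};A)=\bigoplus_{\dim Y=k}H^{2k-i}(\C(Y),A).
\end{equation}
Here $Y$ is irreducible, and $H^j(\C(Y),A)=\varinjlim H^j(U,A)$ over the nonempty Zariski open sets $U\subset Y$.
A smooth affine $k$-fold has no cohomology above degree $k$ (\cite{A-F}), so \eqref{eqn:duality} is zero for $i<k$.
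By descending induction on $k$,
\begin{equation}\label{eqn:vanishing}
H_i(X,X_k)=0\qquad\text{for } i\leq k .
\end{equation}

Let $C_\bullet$ be the ``cellular'' complex $C_k=H_k(X_k,X_{k-1})$, whose differentials are the boundary maps of triples.
Since $H_{k-1}(X_k,X_{k-1})=0$, the same complex with coefficients in $A$ is $C_\bullet\otimes A$.
By \eqref{eqn:duality} this is the Gersten complex of $\HH^d(A)$, indexed by dimension.

\begin{theorem}[\cite{B-O}, \cite{M-S}, \cite{B-S}, \cite{CT-V}]\label{thm:input}
\
\begin{enumerate}
\item $H^{d-k}(X,\HH^d(A))\simeq H_k(C_\bullet\otimes A)$, naturally in $A$.
\item The groups $C_2$ and $C_3$ are torsion-free.
\item If $\CH_0(X)$ is supported in dimension $<k$, then $H^{d-k}(X,\HdZ)$ is a torsion group.
\end{enumerate}
\end{theorem}

Statement (1) is the Gersten resolution (\cite{B-O} Theorem 4.2).
Statement (2) is an observation of Bloch and Srinivas (\cite{B-S} p.~1240; see also \cite{CT-V} \S 3.1).
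Indeed, for $j=1,2$ the group $H^j(\C(Y),\Z/n)$ is generated by $j$-fold products of classes of rational functions,
by Kummer theory and the Merkurjev-Suslin theorem \cite{M-S}.
These classes are integral, so $H^{j+1}(\C(Y),\Z)$ has no $n$-torsion.
Statement (3) is \cite{CT-V} Proposition 3.3 (ii), and serves only for the assertions about small $\CH_0(X)$.

We now set
\[
G=H^{d-3}(X,\HdZ)=H_3(C_\bullet).
\]

\begin{lemma}\label{lem:middle}
The middle term of the first sequence in Theorem \ref{main} is isomorphic to $\tor G$.
\end{lemma}

\begin{proof}
Let $C'_\bullet$ be the image of $C_\bullet$ in $C_\bullet\otimes\Q$.
The surjection $C_\bullet\to C'_\bullet$ is bijective in degrees $2$ and $3$, so $H_3(C'_\bullet)=G$.
The sequence $0\to C'_\bullet\to C_\bullet\otimes\Q\to C_\bullet\otimes\QZ\to0$ now gives an exact sequence
\[
H_4(C_\bullet)\otimes\Q\to H_4(C_\bullet\otimes\QZ)\to G\to G\otimes\Q .
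\]
The cokernel of the first map is the middle term, and the kernel of the last is $\tor G$.
\end{proof}

The next lemma is the standard computation of cellular homology (cf.~\cite{Sc} \S 1.3).

\begin{lemma}\label{lem:chains}
Let $P(X)=H_3(X,X_1)$, and let $B\subset P(X)$ be the image of $H_3(X_2,X_1)$.
Then $G\simeq P(X)/B$.
\end{lemma}

\begin{proof}
By \eqref{eqn:vanishing}, the map $C_4\to H_4(X,X_3)$ is onto and $H_3(X,X_3)=0$.
So the triple $(X,X_3,X_2)$ identifies the cokernel of $C_4\to C_3$ with $H_3(X,X_2)$.
Thus $G$ is the kernel of the last map in the exact sequence
\[
H_3(X_2,X_1)\to H_3(X,X_1)\to H_3(X,X_2)\to C_2
\]
of the triple $(X,X_2,X_1)$.
\end{proof}

\section{Relative chains and the Griffiths group}\label{sec:Griff}

We first recall the definition of the Abel-Jacobi map (\cite{Gri}, \cite{Vo1} \S 12.1).
Let $W$ be a smooth projective variety, which will be $X$ or a surface, and put $P(W)=H_3(W,W_1)$.
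We have $H_3(W_1)=0$, while $H_2(W_1)$ is the group $\ZZ_1(W)$ of algebraic $1$-cycles.
Hence there is an exact sequence
\begin{equation}\label{eqn:P}
0\to H_3(W)\to P(W)\stackrel{\partial}{\to}\ZZ_1(W)_{hom}\to0 .
\end{equation}

An element $\gamma\in P(W)$ is represented by a $3$-chain with boundary on an algebraic curve $D$.
(For the purpose of integration, $D$ may be replaced by its normalization, which has the same $H_2$ and $H_3$.)
By Hodge theory, a class in $F^2H^3(W,\C)$ is represented by a closed form $\omega$ of type $(3,0)+(2,1)$,
unique up to $d\eta$ with $\eta$ of type $(2,0)$.
Both $\omega$ and $\eta$ vanish on $D$.
By Stokes' theorem, $\int_\gamma\omega$ therefore depends only on $\gamma$ and $[\omega]$.
Since $H^3(W,\C)=F^2\oplus\overline{F^2}$,
every complex linear form on $F^2$ is given by a unique real homology class.
We thus obtain a homomorphism
\[
I:P(W)\to H_3(W,\R),\qquad \langle I(\gamma),[\omega]\rangle=\int_\gamma\omega .
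\]
On $H_3(W)$ it is the natural map.
It commutes with push-forward by morphisms, because pull-back preserves the type of a form.
The intermediate Jacobian for $1$-cycles is the torus $J(W)=H_3(W,\R)/I(H_3(W))$,
and the Abel-Jacobi map is defined by
\begin{equation}\label{eqn:AJ}
\lambda(\partial\gamma)=I(\gamma)\bmod I(H_3(W)).
\end{equation}

On a smooth projective surface $S$, the $1$-cycles are divisors.
In that case it is classical (\cite{Vo1} \S 12.1.3) that $\lambda$ is an isomorphism
\begin{equation}\label{eqn:Pic}
A_1(S)=\CH_1(S)_{hom}=\mathrm{Pic}^0(S)\stackrel{\sim}{\longrightarrow}J(S).
\end{equation}

We return to $X$.
Let $N\subset H_3(X)$ be the image of $H_3(X_2)$, and let $N_\R$ be its span in $H_3(X,\R)$.
Poincar\'e duality identifies $N$ with $N^{d-2}H^{2d-3}(X,\Z)$, so that
\[
\Lambda(X)=H_3(X)/N,\qquad \Lambda(X)\otimes\R=H_3(X,\R)/N_\R .
\]
Below, $\sum_f$ denotes a sum over all morphisms $f:S\to X$ from smooth projective surfaces.
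Part (2) of the following proposition is due to Bloch and Ogus (\cite{B-O} \S 7).
Part (3) is the classical description of $\lambda(A_1(X))$, lifted to the universal cover of $J(X)$.

\begin{proposition}\label{prop:B}
The subgroup $B\subset P(X)$ has the following properties.
\begin{enumerate}
\item $B\cap H_3(X)=N$.
\item $\partial B$ is the group $\ZZ_1(X)_{alg}$ of algebraically trivial $1$-cycles.
\item $I(B)=\sum_f f_*H_3(S,\R)=N_\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from the exactness of $H_3(X_2)\to H_3(X_2,X_1)\to H_2(X_1)$.
For the other two parts we use the equality
\begin{equation}\label{eqn:B}
B=\sum_f f_*P(S).
\end{equation}
The inclusion $\supset$ is clear.
Conversely, take a class in $H_3(Y,D)$ with $\dim Y\leq2$ and $\dim D\leq1$.
Let $\pi:\tilde Y\to Y$ be the disjoint union of resolutions of the $2$-dimensional components of $Y$.
After enlarging $D$, we may assume that $\pi$ is an isomorphism over $Y-D$.
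Then $\pi_*:H_3(\tilde Y,\pi^{-1}D)\to H_3(Y,D)$ is bijective by excision, which proves \eqref{eqn:B}.

(2) By \eqref{eqn:B}, \eqref{eqn:P} and \eqref{eqn:Pic}, we have $\partial B=\sum_f f_*\ZZ_1(S)_{alg}$.
This is all of $\ZZ_1(X)_{alg}$.
Indeed, that group is generated by the differences of two fibers of an irreducible surface in $X\times T$
dominating a smooth connected projective curve $T$,
and we can take for $S$ a resolution of this surface.

(3) For a surface $S$, the image of $I:P(S)\to H_3(S,\R)$ contains the lattice,
and it maps onto $J(S)$ by \eqref{eqn:Pic}.
So it is the whole of $H_3(S,\R)$, and \eqref{eqn:B} gives $I(B)=\sum_f f_*H_3(S,\R)$.
In particular $I(B)$ is a real subspace of $N_\R$.
It contains $I(N)$ by (1), hence it equals $N_\R$.
\end{proof}

By (2), (3) and \eqref{eqn:AJ}, the subgroup $\lambda(A_1(X))\subset J(X)$ is the image of $N_\R$.
The quotient $J(X)_{tr}=J(X)/\lambda(A_1(X))$ is therefore the cokernel of $\Lambda(X)\to\Lambda(X)\otimes\R$.
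Let $\lambda_{tr}:\Griff\to J(X)_{tr}$ be the map induced by $\lambda$.
Dividing \eqref{eqn:P} by $B$ and using Lemma \ref{lem:chains}, we arrive at the diagram
\begin{equation}\label{eqn:key}
\begin{CD}
0 @>>> \Lambda(X) @>>> G @>{\partial}>> \Griff @>>> 0\\
@. @| @VV{\bar I}V @VV{\lambda_{tr}}V \\
@. \Lambda(X) @>>> \Lambda(X)\otimes\R @>>> J(X)_{tr} @>>> 0 .
\end{CD}
\end{equation}
The upper row is exact by (1) and (2), and the map $\bar I$ induced by $I$ is well defined by (3).
The right square commutes by the definition \eqref{eqn:AJ}.

\section{The torsion Abel-Jacobi kernel}\label{sec:T}

We use Voisin's second description of $\T$, and include its proof for completeness.

\begin{lemma}[\cite{Vo2}]\label{lem:T}
We have $\T=\tor\Ker(\lambda_{tr})$.
\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear.
The group $A_1(X)=\sum_f f_*\mathrm{Pic}^0(S)$ is divisible,
so any element of $\tor\Ker(\lambda_{tr})$ lifts to a torsion element $z\in\CH_1(X)_{hom}$.
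Then $\lambda(z)$ is represented by a rational vector of $N_\R$.
By Proposition \ref{prop:B} (3), this vector lies in $\sum_f f_*H_3(S,\Q)$.
By \eqref{eqn:Pic}, it follows that $\lambda(z)=\lambda(a)$ for some $a\in\sum_f f_*(\tor\mathrm{Pic}^0(S))$.
Now $z-a$ is a torsion element of $\Ker(\lambda)$ with the same class in $\Griff$ as $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper row of \eqref{eqn:key} gives an exact sequence
\[
0\to\tor\Lambda(X)\to\tor G\stackrel{\partial}{\to}\Griff .
\]
By Lemmas \ref{lem:middle} and \ref{lem:T}, the first assertion amounts to
\[
\partial(\tor G)=\tor\Ker(\lambda_{tr}).
\]

Let $g\in G$ be torsion.
Then $\bar I(g)=0$, since $\bar I$ takes values in a real vector space.
Hence $\partial g$ is a torsion class with $\lambda_{tr}(\partial g)=0$.

Conversely, let $z\in\Griff$ satisfy $\lambda_{tr}(z)=0$ and $nz=0$ for some $n>0$.
Choose $g\in G$ with $\partial g=z$.
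By \eqref{eqn:key}, $\bar I(g)$ is the image of an element of $\Lambda(X)$.
Subtracting this element from $g$, we may assume that $\bar I(g)=0$.
Then $ng$ lies in $\Lambda(X)$ and vanishes in $\Lambda(X)\otimes\R$.
So $ng$ is torsion, and so is $g$.
This proves the first assertion.

If $\CH_0(X)$ is supported in dimension $\leq3$,
then $H^{d-4}(X,\HdZ)$ is torsion by Theorem \ref{thm:input} (3),
and its tensor product with $\QZ$ is zero.
If the support has dimension $\leq2$, then $G$ is torsion too.
Its finitely generated subgroup $\Lambda(X)$ is then finite, and
$\T=\partial(\tor G)=\partial G=\Griff$.
\end{proof}

\begin{remark}
(1) Without the torsion hypothesis on $z$, the same argument describes the whole Abel-Jacobi kernel in $\Griff$:
there is an exact sequence
\[
0\to\tor\Lambda(X)\to\Ker(\bar I)\to\Ker(\lambda_{tr})\to0 .
\]

(2) The upper row of \eqref{eqn:key} has a connecting map $\tor\Griff\to\Lambda(X)\otimes\QZ$,
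which sends a class $\partial g$ killed by $n$ to $(ng)\otimes\frac1n$.
Since $\bar I(g)=\frac1n\bar I(ng)$, this map is the restriction of $\lambda_{tr}$ to the torsion part.
In the limit over $n$, this confirms an identification suggested in \cite{Ma1} Remark 4.2 (2).
\end{remark}

\end{document}
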